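\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ques*}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HC}{\mathcal H_\infty}
\newcommand{\PP}{\mathcal P_{\delta,\tau}}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Boxing inequalities on arbitrary bounded domains]{Boxing inequalities with the BBM factor on arbitrary bounded domains and characterizations of John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Lahti, Li and Wang proved a Boxing inequality for the improved relative fractional perimeter on $s$-John domains. We replace the $s$-John hypothesis by a condition that is necessary and sufficient on every bounded domain, and we find the sharp order of the constant in the truncation parameter. On H\"older domains this gives the optimal dimension of the Hausdorff content. We then prove, with no separation property, that a bounded domain is a John domain if and only if it supports the scale-invariant Boxing inequality of every order $\delta\in(0,1)$. One order suffices when the boundary has Assouad dimension less than $n-\delta$, and this threshold is sharp. The same argument removes the separation property from the characterization of John domains by the weighted Poincar\'e inequality. Finally, we determine all bounded domains that support the Boxing inequality of Ponce and Spector for the full relative fractional perimeter.
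\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $\Omega\subset\R^n$ is a bounded domain, $n\ge2$, $d(x)=\dist(x,\partial\Omega)$ and $D=\diam\Omega$. The Hausdorff content $\HC^\beta(E)$ is the infimum of $\sum_i r_i^\beta$ over all coverings of $E$ by balls $B(x_i,r_i)$. Gustin's Boxing inequality \cite{Gustin} bounds $\HC^{n-1}(U)$ by a multiple of the perimeter of a smooth bounded set $U$. Its fractional counterparts are due to Ponce--Spector \cite{PS}. One of them involves the relative fractional perimeter
\[
P_\delta(U,\Omega)=\int_\Omega\int_\Omega\frac{|\chi_U(x)-\chi_U(y)|}{|x-y|^{n+\delta}}\,dx\,dy,\qquad 0<\delta<1.
\]
It says that if $\Omega$ is smooth and $U\subset\Omega$ is open with $|U|\le\gamma|\Omega|$, $\gamma<1$, then
\begin{equation}\label{PS}
\HC^{n-\delta}(U)\le C(\Omega,\gamma)(1-\delta)P_\delta(U,\Omega).
\end{equation}
The number $1-\delta$ is the Bourgain--Brezis--Mironescu (BBM) factor \cite{BBM}.

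Huang--Lahti--Li--Wang \cite{HLLW} considered rough domains and the smaller, \emph{improved} perimeter
\[
\PP(U,\Omega)=[\chi_U]_{\delta,\tau},\qquad
[f]_{\delta,\tau}=\int_\Omega\int_{|x-y|<\tau d(y)}\frac{|f(x)-f(y)|}{|x-y|^{n+\delta}}\,dx\,dy,\qquad 0<\tau<1.
\]
Let $U^*$ be the set of points of $\Omega$ at which $U$ has density one. Thus $U^*$ differs from $U$ by a null set, and it contains $U$ if $U$ is open. For $n-\delta\le\beta\le n$, let $K(\beta,\delta,\tau,\gamma)\in(0,\infty]$ be the best constant in
\begin{equation}\label{box}
\HC^\beta(U^*)\le K(1-\delta)\PP(U,\Omega),\qquad U\subset\Omega\text{ measurable},\quad |U|\le\gamma|\Omega|.
\end{equation}
We say that $\Omega$ supports the \emph{$(\beta,\delta)$-Boxing inequality} if, for some $\tau$, this constant is finite for all $\gamma\in(0,1)$.

The main theorem of \cite{HLLW}, Theorem 1.1 there, gives this inequality on $s$-John domains with $\beta=s(n-\delta)$ and a constant independent of $\delta$. The converse in \cite[Theorem 1.5]{HLLW} assumes a separation property, and for $s>1$ it returns a larger John exponent. The following question, raised in \cite{HLLW} for \eqref{PS}, was therefore answered only in part.

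\begin{ques*}
Exactly which bounded domains satisfy \eqref{box}, and which satisfy \eqref{PS}?
\end{ques*}

We answer both parts.

\subsection{John domains and chains of Whitney cubes}
Let $s\ge1$. The domain $\Omega$ is \emph{$s$-distance John}, with center $x_J$ and constant $C_J$, if every $x\in\Omega$ is joined to $x_J$ by a curve $\sigma:[0,1]\to\Omega$, $\sigma(0)=x$, such that
\[
|\sigma(t)-x|^s\le C_J\,d(\sigma(t)),\qquad 0\le t\le1.
\]
It is \emph{$s$-diameter John} if this holds with $\diam\sigma[0,t]$ in place of $|\sigma(t)-x|$. In both cases polygonal approximation makes the curves rectifiable. For $s=1$, both conditions are equivalent to the one with the length of $\sigma[0,t]$ \cite[Theorem 2.16]{NV}, and we speak of \emph{John domains}.

Write $r_Q$ for the diameter of a cube $Q$. Let $\W$ be the family of maximal closed dyadic cubes with $\dist(Q,\R^n\setminus\Omega)\ge10r_Q$, and fix a largest cube $Q_0\in\W$. Two distinct cubes of $\W$ are \emph{neighbors} if they intersect. A \emph{chain} is a finite sequence of distinct cubes in which consecutive cubes are neighbors.

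The John condition bounds the diameter of the set of points whose curves pass through a given cube. We bound only the mass that passes through, and we allow the mass to split among many routes.

\begin{defn}
The number $J_{\beta,\delta}(\Omega)\in[0,\infty]$ is the infimum of all $J$ with the following property. Let $\mu$ be a Radon measure with compact support in $\Omega$ and $\mu(B(x,r))\le r^\beta$ for all balls. Then there are probability distributions $\pi_P$, $P\in\W$, on the chains from $P$ to $Q_0$, such that
\begin{equation}\label{load}
\sum_{P\in\W}\mu(P)\,\pi_P(\text{the chain contains }Q)\le J\,r_Q^{\,n-\delta}\qquad\text{for all }Q\in\W\setminus\{Q_0\}.
\end{equation}
\end{defn}

\subsection{Boxing inequality on arbitrary domains}
Our main result is a two-sided estimate for the best constant in \eqref{box}.

\begin{thm}\label{main}
Let $\Omega\subset\R^n$ be a bounded domain, $\delta,\tau,\gamma\in(0,1)$ and $n-\delta\le\beta\le n$. Then
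\begin{equation}\label{upper}
K(\beta,\delta,\tau,\gamma)\le \frac{C(n)D^n}{(1-\gamma)|\Omega|}\,\tau^{\delta-1}J_{\beta,\delta}(\Omega).
\end{equation}
If $\gamma\ge1-2^{-n}|Q_0|/|\Omega|$, then also
\begin{equation}\label{lower}
K(\beta,\delta,\tau,\gamma)\ge c(n)(1-\tau)\,\tau^{\delta-1}J_{\beta,\delta}(\Omega).
\end{equation}
In particular, $\Omega$ supports the $(\beta,\delta)$-Boxing inequality if and only if $J_{\beta,\delta}(\Omega)<\infty$.
\end{thm}

Thus the validity of the inequality does not depend on $\tau$, and the constant has exact order $\tau^{\delta-1}$ as $\tau\to0$. All our necessity results, including \eqref{lower}, use the Boxing inequalities only for open sets $U$, with $U$ in place of $U^*$.

Call $\Omega$ a \emph{$\theta$-H\"older domain}, $0<\theta\le1$, if near each boundary point it is, after a rigid motion, the region above the graph of a $\theta$-H\"older function.

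\begin{cor}\label{special}
In each of the following cases, $K(\beta,\delta,\tau,\gamma)\le C(1-\gamma)^{-1}\tau^{\delta-1}$.
\begin{enumerate}
\item $\Omega$ is $s$-distance John and $\beta=s(n-\delta)\le n$. Here $C=C(n,s,C_J,D)$.
\item $\Omega$ is a $\theta$-H\"older domain and $\beta=n-\delta+1-\theta\le n$. Here $C=C(\Omega,\theta)$.
\end{enumerate}
The exponent $\beta$ in \textup{(2)} cannot be lowered.
\end{cor}

Part (1) is \cite[Theorem 1.1]{HLLW} with the sharp dependence on $\tau$. A $\theta$-H\"older domain is $1/\theta$-distance John, so that theorem gives the exponent $(n-\delta)/\theta$ when $\theta\ge1-\delta/n$. For $\theta<1$, part (2) has a strictly smaller exponent, hence is a stronger inequality, and it holds in the wider range $\theta\ge1-\delta$.

For the full perimeter the answer takes a different form. Write $f_\Omega$ for the mean of $f$ over $\Omega$.

\begin{thm}\label{full}
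For a bounded domain $\Omega$, the following are equivalent.
\begin{enumerate}
\item For every $\gamma\in(0,1)$ there is a constant $C$ such that
\[
\HC^{n-\delta}(U^*)\le C(1-\delta)P_\delta(U,\Omega)
\]
for all $\delta\in(0,1)$ and all measurable $U\subset\Omega$ with $|U|\le\gamma|\Omega|$.
\item There is a constant $C$ such that $\|f-f_\Omega\|_{L^{n/(n-1)}(\Omega)}\le C\|\nabla f\|_{L^1(\Omega)}$ for all Lipschitz functions $f$ on $\R^n$.
\end{enumerate}
\end{thm}

The closest earlier result is that of Kline--Lahti--Li--Zhou \cite{KLLZ}. In doubling metric spaces they relate fractional inequalities with the BBM factor, in both directions, to a Poincar\'e inequality on all balls. Condition (2) is a single global inequality. It holds on every John domain, whereas the Poincar\'e inequality on all balls fails, for example, at a planar inward cusp.

\subsection{Characterizations of John domains}
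Following Buckley--Koskela \cite{BK}, we say that $\Omega$ has the \emph{separation property} if there are $x_0\in\Omega$ and $C_0\ge1$ such that each $x\in\Omega$ is joined to $x_0$ by a curve $\sigma$ as follows. For every $t$, with $B=B(\sigma(t),C_0d(\sigma(t)))$, no point of $\sigma[0,t]\setminus B$ lies in the same component of $\Omega\setminus\partial B$ as $x_0$.

This property is assumed in the characterizations of John domains in \cite{BK,JKK,DIV,Guo,SWZ,HLLW}. For the classical Sobolev--Poincar\'e inequality some such assumption is needed, since deleting a relatively closed countable set preserves the inequality and can destroy the John condition. For \eqref{box} it can be dropped.

Recall that the Assouad dimension $\dim_AE$ is the infimum of those $\lambda$ for which there is $C$ such that each set $E\cap B(x,R)$, $x\in E$, can be covered by $C(R/r)^\lambda$ balls of radius $r$ whenever $0<r<R$.

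\begin{thm}\label{john}
For an arbitrary bounded domain $\Omega$, the following are equivalent.
\begin{enumerate}
\item $\Omega$ is a John domain.
\item $\sup_{0<\delta<1}K(n-\delta,\delta,\tau,\gamma)<\infty$ for all $\tau,\gamma\in(0,1)$.
\item $\Omega$ supports the $(n-\delta,\delta)$-Boxing inequality for arbitrarily small $\delta>0$, with no control of the constants.
\item $\Omega$ supports the $(n-\delta,\delta)$-Boxing inequality for one $\delta\in(0,1)$ with $\dim_A\partial\Omega<n-\delta$.
\end{enumerate}
\end{thm}

The strict inequality in (4) cannot be relaxed.

\begin{prop}\label{example}
For every $n\ge2$ and $\delta\in(0,1)$ there is a bounded domain $\Omega\subset\R^n$ with $\dim_A\partial\Omega=n-\delta$ that supports the $(n-\delta,\delta)$-Boxing inequality and is not $s$-distance John for any $s\ge1$.
\end{prop}

When the separation property does hold, we obtain the best John exponent for every $\beta$.

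\begin{thm}\label{sep}
Let $0<\delta<1$ and $n-\delta\le\beta\le n$. If $\Omega$ has the separation property and supports the $(\beta,\delta)$-Boxing inequality, then $\Omega$ is $s$-diameter John with
\[
s=\frac1{n+1-\delta-\beta}.
\]
No smaller value of $s$ is possible.
\end{thm}

The exponent in \cite[Theorem 1.5]{HLLW} is $\delta\beta/((n-\delta)(n-\beta))$. It is strictly larger when $\beta>n-\delta$, and it tends to infinity as $\beta\to n$.

\subsection{Application to Poincar\'e-type inequalities}
For $f\in L^1(\Omega)$, let $\mathcal L_f$ be its set of Lebesgue points and $f^*:\mathcal L_f\to\R$ its precise representative. The functional form of Theorem \ref{main} extends \cite[Theorem 1.3]{HLLW}.

\begin{cor}\label{functional}
Under the assumptions of Theorem \ref{main}, if $J_{\beta,\delta}(\Omega)<\infty$, then every $f\in L^1(\Omega)$ satisfies
\[
\int_0^\infty\HC^\beta(\{x\in\mathcal L_f:|f^*(x)-f_\Omega|>t\})\,dt
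\le C(n)\frac{D^{2n}}{|\Omega|^2}J_{\beta,\delta}(\Omega)\,\tau^{\delta-1}(1-\delta)[f]_{\delta,\tau}.
\]
\end{cor}

The set $\Omega\setminus\mathcal L_f$ has zero content when the right side is finite \cite[Theorem 4.3]{HLLW}.

The proof of Theorem \ref{john} also applies to a first-order inequality. Jiang--Kauranen--Koskela \cite[Theorem 2.1]{JKK} proved the next statement for domains with the separation property.

\begin{cor}\label{weighted}
Let $1\le p<\infty$. A bounded domain $\Omega$ is a John domain if and only if there is $C$ such that
\[
\|f-f_\Omega\|_{L^p(\Omega)}\le C\|d\,\nabla f\|_{L^p(\Omega)}
\]
for all locally Lipschitz $f\in L^p(\Omega)$.
\end{cor}

Several of our tools are borrowed. Reducing a functional inequality to an isoperimetric one is Maz'ya's method; see \cite{HK}. Chains of Whitney cubes are a standard source of sufficient conditions for fractional Poincar\'e inequalities \cite{HV}, including on H\"older domains \cite{LO}. F\"assler--Orponen \cite{FO} used the max-flow min-cut theorem to produce families of curves from a Poincar\'e inequality. Our coverings by balls of prescribed density follow \cite{PS}. Proposition \ref{example} is a fractal variant of the perforated domains in \cite{BK,SWZ}.

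\medskip
\noindent\textbf{Structure.} Section \ref{s2} collects notation and three lemmas. Theorem \ref{main} and Corollary \ref{functional} are proved in Section \ref{s3}, and Theorem \ref{full} in Section \ref{s4}. Section \ref{s5} contains the John characterizations. Section \ref{s6} treats special domains and proves the sharpness statements.

\section{Preliminaries}\label{s2}
We write $\alpha=n-\delta$ and $\omega_n=|B(0,1)|$. The center and side length of a cube $Q$ are $x_Q$ and $\ell(Q)$. The letters $c,C$ denote positive constants that may change from line to line. If $f$ vanishes on a set of measure at least $|\Omega|/2$, then $|f-f_\Omega|=|f_\Omega|$ on that set, and hence
\begin{equation}\label{half}
\|f\|_{L^p(\Omega)}\le3\|f-f_\Omega\|_{L^p(\Omega)},\qquad 1\le p<\infty.
\end{equation}

\subsection{Hausdorff content}
For $0<\beta\le n$, the subadditivity of $t\mapsto t^{\beta/n}$ gives
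\begin{equation}\label{vol}
(|E|/\omega_n)^{\beta/n}\le\HC^\beta(E).
\end{equation}
If $\mu(B(x,r))\le r^\beta$ for all balls, then $\mu\le\HC^\beta$. Conversely, by Frostman's lemma \cite[Theorem 8.8]{Mattila}, for each Borel set $E$ there is such a measure with compact support in $E$ and $\mu(E)\ge c(n)\HC^\beta(E)$.

\begin{lem}\label{tube}
Let $1\le\beta\le n$ and $h>0$. The $h$-neighborhood $N$ of a curve of diameter at least $\rho$ satisfies $\HC^\beta(N)\ge c(n)\rho h^{\beta-1}$.
\end{lem}
\begin{proof}
Choose at least $\rho/(2h)$ points $x_i$ on the curve whose projections to a suitable line are $2h$-separated. Let $\mu$ be $h^{\beta-n}$ times Lebesgue measure on $\bigcup_iB(x_i,h)$. A ball of radius $t\le h$ has mass at most $\omega_nt^\beta$. A ball of radius $t>h$ meets at most $3t/h$ of the balls $B(x_i,h)$, so its mass is at most $3\omega_nth^{\beta-1}\le3\omega_nt^\beta$. Since $\mu(N)\ge\omega_n\rho h^{\beta-1}/2$, the lemma follows.
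\end{proof}

\subsection{Whitney cubes}
The family $\W$ is a locally finite covering of $\Omega$ by cubes with disjoint interiors. By maximality,
\[
10r_Q\le d(x)\le22r_Q\qquad(x\in Q\in\W).
\]
The side lengths of neighbors therefore differ by a factor of at most $2$. Each cube $Q$ has at most $C(n)$ neighbors, and together with $Q$ they cover the concentric cube $2Q$. The ball $B_Q=B(x_Q,3r_Q)$ contains $Q$ and its neighbors. On $B_Q$ we have $7r_Q\le d\le25r_Q$, so these balls have overlap at most $C(n)$.

For a finite or infinite family $\A\subset\W$, let $\partial\A$ consist of the cubes in $\A$ that have a neighbor outside $\A$. We always write $A$ for the union of $\A$. Both $A$ and the union of $\W\setminus\A$ are relatively closed in $\Omega$. By connectedness,
\begin{equation}\label{cross}
\text{a curve in $\Omega$ that meets both $A$ and $\Omega\setminus A$ meets a cube of $\partial\A$.}
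\end{equation}

\subsection{Fractional perimeter}
For measurable $U\subset\Omega$, define the measure
\[
\nu_U(E)=\int_E\int_{|x-y|<\tau d(y)}\frac{|\chi_U(x)-\chi_U(y)|}{|x-y|^{n+\delta}}\,dx\,dy.
\]
Its total mass is $\PP(U,\Omega)$. The next lemma is a truncated form of \cite[Lemma 4.1]{PS}. The subdivision of segments in its proof is also used in \cite[Section 3]{HLLW}.

\begin{lem}\label{local}
Let $B\subset\Omega$ be a ball of radius $r$ on which $d\ge r$. Then
\[
|B\cap U|\,|B\setminus U|\le C(n)\,r^{n+\delta}\,\tau^{\delta-1}(1-\delta)\,\nu_U(B).
\]
\end{lem}
\begin{proof}
Let $F(t)$ be the integral of $|\chi_U(x)-\chi_U(y)|$ over the pairs $x,y\in B$ with $|x-y|<t$. Divide $[x,y]$ into $m$ equal segments. The linear map taking $(x,y)$ to the endpoints of the $k$th segment has Jacobian $m^{-n}$. The triangle inequality thus gives $F(mt)\le m^{n+1}F(t)$.

For $t\le r$, take $m=\lceil2r/t\rceil\le3r/t$. We get $F(t)\ge(t/3r)^{n+1}|B\cap U||B\setminus U|$. By Fubini's theorem,
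\[
\nu_U(B)\ge\int_0^{\tau r}\frac{F(t)}{t^{n+1+\delta}}\,dt\ge\frac{(\tau r)^{1-\delta}}{(1-\delta)(3r)^{n+1}}|B\cap U||B\setminus U|.\qedhere
\]
\end{proof}

\begin{lem}\label{test}
Suppose $K=K(\beta,\delta,\tau,\gamma)<\infty$. If $f\ge0$ is locally Lipschitz in $\Omega$ and $|\{f>0\}|\le\gamma|\Omega|$, then
\[
\int_0^\infty\HC^\beta(\{f>t\})\,dt\le n\omega_nK\frac{\tau^{1-\delta}}{1-\tau}\int_\Omega|\nabla f|\,d^{1-\delta}\,dx.
\]
\end{lem}
\begin{proof}
Apply \eqref{box} to the open sets $\{f>t\}$ and integrate in $t$. This bounds the left side by $K(1-\delta)[f]_{\delta,\tau}$. For almost all $(y,h)$ with $|h|<\tau d(y)$,
\[
|f(y+h)-f(y)|\le|h|\int_0^1|\nabla f(y+\lambda h)|\,d\lambda.
\]
The point $z=y+\lambda h$ satisfies $d(z)\ge(1-\tau)d(y)$. Changing variables from $y$ to $z$ gives
\[
[f]_{\delta,\tau}\le\int_\Omega|\nabla f(z)|\int_{|h|<\frac{\tau d(z)}{1-\tau}}|h|^{1-n-\delta}\,dh\,dz
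=\frac{n\omega_n}{1-\delta}\Big(\frac\tau{1-\tau}\Big)^{1-\delta}\int_\Omega|\nabla f|\,d^{1-\delta}\,dz.\qedhere
\]
\end{proof}

\section{Geometric and functional Boxing inequalities}\label{s3}
We first identify $J_{\beta,\delta}(\Omega)$ with a discrete isoperimetric constant. Let $M=M_{\beta,\delta}(\Omega)$ be the best constant in
\begin{equation}\label{cut}
\HC^\beta(A)\le M\sum_{Q\in\partial\A}r_Q^\alpha\qquad\text{for all }\A\subset\W\setminus\{Q_0\}.
\end{equation}
Infinite families are included. Taking $\A$ to consist of one neighbor of $Q_0$ and using \eqref{vol}, we find
\begin{equation}\label{Mlow}
M\ge c(n)\,r_{Q_0}^{\beta-\alpha}.
\end{equation}

\begin{prop}\label{flow}
We have $c(n)M\le J_{\beta,\delta}(\Omega)\le C(n)M$.
\end{prop}
\begin{proof}
Let $J>J_{\beta,\delta}(\Omega)$, let $\A\subset\W\setminus\{Q_0\}$, and let $\mu$ be a Frostman measure for $A$. Every chain from a cube of $\A$ to $Q_0$ contains a cube of $\partial\A$. Summing \eqref{load} over $Q\in\partial\A$ gives
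\[
c(n)\HC^\beta(A)\le\sum_{P\in\A}\mu(P)\le J\sum_{Q\in\partial\A}r_Q^\alpha.
\]
This proves the first inequality.

Now let $M<\infty$, and let $\mu$ be as in the definition of $J_{\beta,\delta}$. Put $m(\A)=\sum_{P\in\A}\mu(P)$, so that $m(\A)\le2^n\mu(A)$. Exhaust $\W$ by increasing finite families $\W_k$, each containing $Q_0$ and all cubes that meet the support of $\mu$. For $\A\subset\W_k$, let $\partial_k\A$ consist of the cubes of $\A$ with a neighbor in $\W_k\setminus\A$. We claim that for some $k$,
\begin{equation}\label{finite}
m(\A)\le2^{n+1}M\sum_{Q\in\partial_k\A}r_Q^\alpha\qquad\text{for all }\A\subset\W_k\setminus\{Q_0\}.
\end{equation}

Otherwise, choose a violating family $\A_k$ for each $k$. Along a subsequence, their indicator functions on $\W$ converge pointwise to that of a family $\A$ not containing $Q_0$. For large $k$ in this subsequence, $m(\A)=m(\A_k)>0$. Each cube of $\partial\A$ eventually belongs to $\partial_k\A_k$. Fatou's lemma and \eqref{cut} now give the contradiction
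\[
m(\A)\ge2^{n+1}M\sum_{Q\in\partial\A}r_Q^\alpha\ge2^{n+1}\mu(A)\ge2m(\A).
\]

Fix $k$ as in \eqref{finite}. Form a finite network on $\W_k$ with sink $Q_0$ and an additional source. Join the source to each $P\ne Q_0$ by an arc of capacity $\mu(P)$. Join each $Q\ne Q_0$ to each of its neighbors in $\W_k$ by an arc of capacity $2^{n+1}Mr_Q^\alpha$. By \eqref{finite}, every cut has capacity at least $m(\W_k\setminus\{Q_0\})$. The max-flow min-cut theorem \cite{FF} gives a flow that saturates all arcs leaving the source.

Decompose this flow into simple paths and cycles, and discard the cycles. For $P\ne Q_0$ with $\mu(P)>0$, the paths whose first cube is $P$ have total weight $\mu(P)$, and normalizing their weights defines $\pi_P$. Choose the other $\pi_P$ arbitrarily; the only chain from $Q_0$ is the trivial one. The left side of \eqref{load} is then at most the total capacity of the arcs leaving $Q$, which is at most $C(n)Mr_Q^\alpha$.
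\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{flow}, we may replace $J_{\beta,\delta}(\Omega)$ by $M$. In this proof $c$ and $C$ depend only on $n$.

\emph{Upper bound.} Assume $M<\infty$, and put $\Lambda=\tau^{\delta-1}(1-\delta)$. Let
\[
\A=\{Q\in\W:|U\cap Q|>|Q|/2\}.
\]
We first show, with no restriction on $|U|$, that
\begin{equation}\label{light}
Q_0\notin\A\quad\Longrightarrow\quad\HC^\beta(U^*)\le CM\Lambda\,\PP(U,\Omega).
\end{equation}
If $Q\in\partial\A$, then both $B_Q\cap U$ and $B_Q\setminus U$ have measure at least $cr_Q^n$. Lemma \ref{local} gives $r_Q^\alpha\le C\Lambda\nu_U(B_Q)$. By \eqref{cut} and bounded overlap,
\[
\HC^\beta(A)\le CM\Lambda\,\PP(U,\Omega).
\]

Next let $x\in U^*\setminus A$, and choose $Q\in\W$ containing $x$. Since $Q\notin\A$, the complement of $U$ occupies at least a fraction $\kappa=\kappa(n)\in(0,1/2)$ of $B(x,2r_Q)$. Its fraction of $B(x,\rho)$ is continuous in $\rho$ and tends to $0$ with $\rho$. It therefore equals $\kappa$ for some $\rho_x\le2r_Q$. On $B(x,\rho_x)$ we have $d\ge8r_Q$, so Lemma \ref{local} gives $\rho_x^\alpha\le C\Lambda\nu_U(B(x,\rho_x))$.

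Select disjoint balls $B(x_i,\rho_{x_i})$ whose fivefold enlargements cover $U^*\setminus A$. As $Q_0$ is a largest cube, \eqref{Mlow} yields
\[
\HC^\beta(U^*\setminus A)\le Cr_{Q_0}^{\beta-\alpha}\sum_i\rho_{x_i}^\alpha\le CM\Lambda\,\PP(U,\Omega).
\]
This proves \eqref{light}.

Put $\Theta=\omega_nD^n/((1-\gamma)|\Omega|)\ge1$. If $Q_0\in\A$ and $|U|\le\gamma|\Omega|$, apply \eqref{light} to $V=\Omega\setminus U$, which has the same perimeter. By \eqref{vol},
\[
\HC^\beta(U^*)\le D^\beta\le\Theta\,(|V|/\omega_n)^{\beta/n}\le\Theta\,\HC^\beta(V^*)\le C\Theta M\Lambda\,\PP(U,\Omega).
\]
Thus \eqref{upper} holds.

\emph{Lower bound.} Assume $K<\infty$. Given a nonempty family $\A\subset\W\setminus\{Q_0\}$, set
\[
\varphi_Q=\Big(1-\frac{8\dist(\cdot,Q)}{\ell(Q)}\Big)_+,\qquad f=\sup_{Q\in\A}\varphi_Q.
\]
The function $f$ is locally Lipschitz, equals $1$ on $A$, and vanishes on $\frac12Q_0$. Hence $|\{f>0\}|\le\gamma|\Omega|$. Since $\varphi_Q$ is supported in $2Q$, only cubes of $\partial\A$ contribute to $f$ on $\Omega\setminus A$. Consequently
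\[
\int_\Omega|\nabla f|\,d^{1-\delta}\,dx\le\sum_{Q\in\partial\A}\int_\Omega|\nabla\varphi_Q|\,d^{1-\delta}\,dx\le C\sum_{Q\in\partial\A}r_Q^\alpha.
\]
Lemma \ref{test} now gives $M\le CK\tau^{1-\delta}/(1-\tau)$, which is \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{functional}]
Let $m$ be a median of $f$. We have $\{f^*>t\}\subset\{f>t\}^*$ and $\{f^*<t\}\subset\{f<t\}^*$. Apply \eqref{box} with $\gamma=1/2$ to $\{f>t\}$ for $t>m$ and to $\{f<t\}$ for $t<m$. Integration gives
\[
I:=\int_0^\infty\HC^\beta(\{|f^*-m|>t\})\,dt\le K(\beta,\delta,\tau,\tfrac12)(1-\delta)[f]_{\delta,\tau}.
\]
By \eqref{vol}, $|E|/|\Omega|\le(\omega_n/|\Omega|)^{\beta/n}\HC^\beta(E)$ for $E\subset\Omega$. Integrating over the level sets of $|f^*-m|$, we get $D^\beta|f_\Omega-m|\le(\omega_nD^n/|\Omega|)I$. The integral in the corollary is at most $I+D^\beta|f_\Omega-m|$, so \eqref{upper} completes the proof.
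\end{proof}

\section{Boxing inequality for the full relative fractional perimeter}\label{s4}
In this section $n'=n/(n-1)$. Constants may depend on $\Omega$ and $\gamma$, but not on $\delta$ or $U$.

\begin{proof}[Proof of Theorem \ref{full}]
(1) $\Rightarrow$ (2). Let $f$ be Lipschitz on $\R^n$, with median $m$ in $\Omega$. Minkowski's inequality, \eqref{vol} and (1) give
\begin{align*}
\|f-m\|_{L^{n/\alpha}(\Omega)}&\le\int_m^\infty|\Omega\cap\{f>t\}|^{\alpha/n}dt+\int_{-\infty}^m|\Omega\cap\{f<t\}|^{\alpha/n}dt\\
&\le C\int_\Omega\Big[(1-\delta)\int_{B(y,D)}\frac{|f(x)-f(y)|}{|x-y|^{n+\delta}}\,dx\Big]dy.
\end{align*}
The bracket is bounded uniformly in $y$ and $\delta$. Where $f$ is differentiable, its upper limit as $\delta\to1$ is at most $n\omega_n|\nabla f(y)|$. Hence $\|f-m\|_{L^{n'}(\Omega)}\le C\|\nabla f\|_{L^1(\Omega)}$, and (2) follows.

(2) $\Rightarrow$ (1). \emph{Step 1: measure density.} A function on $\Omega$ that is Lipschitz for the Euclidean distance has a Lipschitz extension to $\R^n$. If it vanishes on at least half of $\Omega$, then (2) and \eqref{half} give
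\begin{equation}\label{sob}
\|f\|_{L^{n'}(\Omega)}\le S\|\nabla f\|_{L^1(\Omega)}
\end{equation}
with a fixed $S$. Choose $r_0$ with $|B(0,2r_0)|\le|\Omega|/2$. For $x\in\Omega$, put $v(r)=|\Omega\cap B(x,r)|>0$. Radial cutoffs in \eqref{sob} show that $v^{1/n'}\le Sv'$ almost everywhere on $(0,r_0)$. Thus $v(r)\ge(r/nS)^n$ for $r\le r_0$.

\emph{Step 2: smoothing.} Let $u=\chi_U$. For $0<t\le r_0$ and $y\in\Omega$, define
\[
u_t(y)=\frac{\int_\Omega(1-|x-y|/t)_+\,u(x)\,dx}{\int_\Omega(1-|x-y|/t)_+\,dx},\qquad
e_t(y)=\frac1{t^{n+1}}\int_{\Omega\cap B(y,t)}|u(x)-u(y)|\,dx.
\]
The numerator and denominator of $u_t$ are Lipschitz on $\R^n$. By Step 1, the denominator is at least $ct^n$ on $\Omega$. So $u_t$ is Lipschitz on $\Omega$ for the Euclidean distance. At a given point $y$, subtract the constant $u(y)$ from $u$ and then differentiate the quotient. This gives
\begin{equation}\label{smooth}
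t^{-1}|u_t-u|+|\nabla u_t|\le C_1e_t\qquad\text{a.e. in }\Omega.
\end{equation}
Fubini's theorem gives
\begin{equation}\label{scales}
\int_0^{r_0}t^{-\delta}e_t(y)\,dt\le\int_\Omega\frac{|u(x)-u(y)|}{|x-y|^{n+\delta}}\,dx.
\end{equation}
Fix $\varepsilon\in(0,\omega_n)$ so small that $2^{n+1}S\varepsilon\le\frac14(\varepsilon/2)^{1/n'}$.

\emph{Step 3: the case $|U|\le\varepsilon r_0^n$.} For $z\in U^*$, let $r$ be the largest radius with $|U\cap B(z,r)|\ge\varepsilon r^n$, and put $B=B(z,r)$. Then
\[
r\le r_0,\qquad|U\cap B|=\varepsilon r^n,\qquad|U\cap2B|\le2^n\varepsilon r^n.
\]
We claim that $I_t:=\int_{\Omega\cap2B}e_t\ge cr^{n-1}$ for all $t\le r$. This is clear if $C_1rI_t\ge\varepsilon r^n/4$.

Otherwise, \eqref{smooth} gives $\|u_t-u\|_{L^1(\Omega\cap2B)}\le\varepsilon r^n/4$. Then $u_t>1/2$ on a subset of $\Omega\cap B$ of measure at least $\varepsilon r^n/2$, and $\|u_t\|_{L^1(\Omega\cap2B)}\le2^{n+1}\varepsilon r^n$. Apply \eqref{sob} to $u_t\min\{1,(2-|\cdot-z|/r)_+\}$ to obtain
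\[
\tfrac12(\varepsilon/2)^{1/n'}r^{n-1}\le SC_1I_t+2^{n+1}S\varepsilon r^{n-1}.
\]
The choice of $\varepsilon$ proves the claim.

Multiply the claim by $t^{-\delta}$ and integrate over $(0,r)$. By \eqref{scales},
\[
r^{n-\delta}\le C(1-\delta)\int_{\Omega\cap2B}\int_\Omega\frac{|u(x)-u(y)|}{|x-y|^{n+\delta}}\,dx\,dy.
\]
The $5r$-covering theorem, applied to the balls $2B$, now gives the inequality in (1).

\emph{Step 4: the case $\varepsilon r_0^n<|U|\le\gamma|\Omega|$.} For $t\le r_0$, condition (2) and \eqref{smooth} give
\[
c\le\min\{|U|,|\Omega\setminus U|\}\le\|u-u_t\|_{L^1(\Omega)}+\|u_t-(u_t)_\Omega\|_{L^1(\Omega)}\le C\int_\Omega e_t.
\]
By \eqref{scales}, $(1-\delta)P_\delta(U,\Omega)\ge c$. Since $\HC^{n-\delta}(U^*)\le\max\{1,D^n\}$, the proof is complete.
\end{proof}

\section{Weighted Poincar\'e inequalities and John characterizations}\label{s5}
\subsection{Arbitrary bounded domains}
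Let $1\le p<\infty$ and $0\le\delta<1$, with $\delta p<n$, and put $1/q=1/p-\delta/n$. We consider the hypothesis
\begin{equation}\label{S}
\|f\|_{L^q(\Omega)}\le S\,\|d^{1-\delta}\nabla f\|_{L^p(\Omega)}
\end{equation}
for all bounded locally Lipschitz $f\ge0$ with $|\{f>0\}|\le|\Omega|/2$. It is invariant under dilations of $\Omega$.

The key point is that \eqref{S} forces faster than Euclidean volume growth in any region where $d$ stays bounded, provided that the region can be cut off at small cost.

\begin{lem}\label{growth}
Assume \eqref{S}. There are $L\ge2$ and $\eta>0$, depending only on $n,p,\delta,S$, with the following property. Let $x\in\Omega$, $r=d(x)$ and $G=\Omega\cap B(x,Lr)$, and suppose $|B(x,Lr)|\le|\Omega|/2$. Let $g:G\to[0,1]$ be locally Lipschitz, with
\[
g=1\text{ on }B(x,r/2),\qquad\|d^{1-\delta}\nabla g\|_{L^p(G)}\le\eta\,r^{n/q}.
\]
Then there is $y\in G$ with $g(y)>0$ and $d(y)>2r$.
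\end{lem}
\begin{proof}
By dilation we may assume $r=1$. Suppose that $d\le2$ wherever $g>0$. Put
\[
a(\rho)=\|g\|_{L^q(\Omega\cap B(x,\rho))},\qquad a_0=|B(0,1/2)|^{1/q},\qquad\eta=\frac{a_0}{2S}.
\]
For $1\le\rho<L/2$, apply \eqref{S} to $g\min\{1,(2-|\cdot-x|/\rho)_+\}$, extended by zero. Using $a(\rho)\ge a_0$ and H\"older's inequality, we get
\[
a(\rho)\le S\eta+\frac{2S}\rho\|g\|_{L^p(\Omega\cap B(x,2\rho))}\le\frac{a(\rho)}2+C(n)S\rho^{\delta-1}a(2\rho).
\]
Since $\delta<1$, there is $\rho_0=\rho_0(n,\delta,S)\ge1$ such that $a(2\rho)\ge2^{n+1}a(\rho)$ for $\rho_0\le\rho<L/2$. Whenever $2^k\rho_0<L$, it follows that
\[
2^{k(n+1)}a_0\le a(2^k\rho_0)\le(\omega_n\rho_0^n)^{1/q}\,2^{kn}.
\]
This fails for some $k=k(n,p,\delta,S)$. We take $L=2^{k+1}\rho_0$.
\end{proof}

\begin{prop}\label{Sjohn}
Assume \eqref{S}. Then:
\begin{enumerate}
\item[(a)] $\dim_A\partial\Omega<n$;
\item[(b)] if $\dim_A\partial\Omega<n-\delta p$, then $\Omega$ is a John domain.
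\end{enumerate}
\end{prop}
\begin{proof}
Fix $r_0>0$ with $|B(0,Lr_0)|\le|\Omega|/2$.

(a) Let $\xi\in\partial\Omega$ and $0<t\le r_0$, and choose $x_1\in\Omega\cap B(\xi,t)$. As long as $d(x_i)\le t$, Lemma \ref{growth} with $g\equiv1$ provides $x_{i+1}\in\Omega$ with
\begin{equation}\label{step}
|x_{i+1}-x_i|<L\,d(x_i),\qquad d(x_{i+1})>2d(x_i).
\end{equation}
The first point $x_k$ with $d(x_k)>t$ satisfies $|x_k-x_1|\le2Lt$. Thus
\[
B(x_k,t)\subset B(\xi,(2L+2)t)\setminus\partial\Omega.
\]
Since $\partial\Omega$ is bounded, it follows that it is porous: every ball contains a ball of comparable radius that misses $\partial\Omega$. Porous subsets of $\R^n$ have Assouad dimension less than $n$ \cite[Theorem 5.2]{Luu}.

(b) Choose $\lambda$ with $\dim_A\partial\Omega<\lambda<n-\delta p$. Let $x\in\Omega$ with $r=d(x)\le r_0$, let $G=\Omega\cap B(x,Lr)$, and let $0<\varepsilon\le1/4$. The set $\partial\Omega\cap B(x,(L+1)r)$ can be covered by $C\varepsilon^{-\lambda}$ balls of radius $\varepsilon r$. Hence
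\[
|\{y\in G:d(y)\le2\varepsilon r\}|\le C\varepsilon^{n-\lambda}r^n,
\]
with $C$ independent of $x$ and $\varepsilon$.

Let $V$ be the component of $\{y\in G:d(y)>\varepsilon r\}$ containing $x$, and set
\[
g=\chi_V\min\Big\{1,\frac d{\varepsilon r}-1\Big\}.
\]
Since $d=\varepsilon r$ on $G\cap\partial V$, this function is locally Lipschitz in $G$. It equals $1$ on $B(x,r/2)$, and
\[
\|d^{1-\delta}\nabla g\|_{L^p(G)}^p\le C(\varepsilon r)^{-\delta p}\varepsilon^{n-\lambda}r^n=C\varepsilon^{n-\lambda-\delta p}\,r^{np/q}.
\]
Fix $\varepsilon$, independently of $x$, so that $C\varepsilon^{n-\lambda-\delta p}\le\eta^p$. Lemma \ref{growth} gives $y\in V$ with $d(y)>2d(x)$. We can join $x$ to $y$ by a polygonal path in $V$.

Start from $x_1=x$ and repeat this construction until $d(x_k)>r_0$. The points satisfy \eqref{step}, and each point $z$ of the $i$th path satisfies
\[
|z-x|\le L\sum_{j\le i}d(x_j)\le2L\,d(x_i)\le\frac{2L}\varepsilon\,d(z).
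\]
The compact set $\{d\ge r_0\}\cap\Omega$ lies in a domain $\Omega'\Subset\Omega$. Continue from $x_k$ to a fixed point $x_J\in\Omega'$ by a path in $\Omega'$. On this last path $|z-x|\le D$, and $d(z)$ has a fixed positive lower bound. Points with $d(x)>r_0$ need only the last path. So $\Omega$ is a John domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{john}]
The implication (1) $\Rightarrow$ (2) is \cite[Theorem 1.1]{HLLW}, or Corollary \ref{special}(1), with $s=1$. Clearly (2) implies (3).

Suppose $\Omega$ supports the $(n-\delta,\delta)$-Boxing inequality. For $f\ge0$, Minkowski's inequality and \eqref{vol} give
\[
\|f\|_{L^{n/\alpha}(\Omega)}\le\int_0^\infty|\{f>t\}|^{\alpha/n}\,dt\le C\int_0^\infty\HC^\alpha(\{f>t\})\,dt.
\]
By Lemma \ref{test}, \eqref{S} holds with $p=1$.

Under (3), Proposition \ref{Sjohn}(a) applied to any one admissible $\delta$ gives $\dim_A\partial\Omega<n$. A sufficiently small admissible $\delta$ then satisfies (4). Finally, (4) implies (1) by Proposition \ref{Sjohn}(b).
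\end{proof}

\begin{proof}[Proof of Corollary \ref{weighted}]
That John domains satisfy the inequality is known; see \cite{Hurri} and \cite[Theorem 2.1]{JKK}. Conversely, the inequality and \eqref{half} give \eqref{S} with $\delta=0$ and $q=p$. Part (a) of Proposition \ref{Sjohn} then supplies the hypothesis of part (b).
\end{proof}

\subsection{Domains with the separation property}
\begin{proof}[Proof of Theorem \ref{sep}]
Sharpness is shown in Section \ref{cusp}. Let $\sigma$ be the curve from $x\ne x_0$ to $x_0$ given by the separation property. The constants below are independent of $x$. We first prove that
\begin{equation}\label{cigar}
\HC^\beta(W_t)\le C\,d(\sigma(t))^\alpha,\qquad\text{where }W_t=\bigcup_{u\le t}B\big(\sigma(u),d(\sigma(u))/2\big).
\end{equation}
Put $z=\sigma(t)$, $r=d(z)$ and $B=B(z,C_0r)$. We may assume $(2C_0+1)r<d(x_0)/2$, since otherwise the bound $\HC^\beta(W_t)\le D^\beta$ suffices. Then $2\overline B$ misses $B_0=B(x_0,d(x_0)/2)$.

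Let $O$ be the component of $\Omega\setminus\partial B$ containing $B_0$. By separation, $\sigma[0,t]\subset\Omega\setminus O$. Define $f=1$ on $\Omega\setminus O$ and $f(y)=(2-|y-z|/(C_0r))_+$ on $O$. This function is locally Lipschitz and vanishes on $B_0$. Lemma \ref{test}, with $\gamma=1-|B_0|/|\Omega|$, gives $\HC^\beta(\Omega\setminus O)\le Cr^\alpha$.

If one of the balls forming $W_t$ meets $O$, then it contains a point $w\in\partial B$. Its radius is then at most $d(w)\le(C_0+1)r$. Hence $W_t\cap O\subset B(z,(3C_0+2)r)$. As $r^\beta\le Cr^\alpha$, this proves \eqref{cigar}.

Let $R=\max_t|\sigma(t)-x|$. For $0<\rho\le R$, let $t(\rho)$ be the first time at which $|\sigma-x|=\rho$, and put
\[
h(\rho)=\min_{u\ge t(\rho)}d(\sigma(u)),\qquad b=\inf_{0<\rho\le R}\frac{h(\rho)}{\rho^s}\in(0,\infty).
\]
If $2\rho\le R$ and $u\ge t(2\rho)$, then $W_u$ contains the $h(\rho)/2$-neighborhood of $\sigma[t(\rho),t(2\rho)]$. Lemma \ref{tube} and \eqref{cigar} give
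\[
h(2\rho)^\alpha\ge c\rho\,h(\rho)^{\beta-1}\ge c\,b^{\beta-1}\rho^{1+s(\beta-1)}=c\,b^{\beta-1}\rho^{s\alpha}.
\]
Taking the infimum yields $b^\alpha\ge cb^{\beta-1}$. Since $\alpha-\beta+1>0$, we conclude that $b\ge c$.

Given $t$, put $\rho=\max_{u\le t}|\sigma(u)-x|$. If $\rho>0$, then $t\ge t(\rho)$, so
\[
d(\sigma(t))\ge b\rho^s\ge c\,(\diam\sigma[0,t])^s.\qedhere
\]
\end{proof}

\section{Results on special domains}\label{s6}
By Theorem \ref{main} and Proposition \ref{flow}, a Boxing inequality follows from \eqref{cut}. In this section $\A\subset\W\setminus\{Q_0\}$ is arbitrary and $T=\sum_{Q\in\partial\A}r_Q^\alpha$. Our goal is $\HC^\beta(A)\le CT$. Note that $x_{Q_0}\notin A$.

\subsection{John domains and H\"older domains}
\begin{proof}[Proof of the estimates in Corollary \ref{special}]
(1) Constants here depend only on $n,s,C_J,D$. The John condition gives $d(x_J)\ge(D/2)^s/C_J$. Hence $|\Omega|\ge c$ and $r_{Q_0}\ge c$.

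Suppose $x_J\notin A$. By \eqref{cross}, the John curve of each $x\in A$ meets some $Q\in\partial\A$, say at $y$. Then $|x-y|^s\le22C_Jr_Q$. So the balls $B(x_Q,Cr_Q^{1/s})$, $Q\in\partial\A$, cover $A$, and $\HC^{s\alpha}(A)\le CT$.

Suppose instead $x_J\in A$. Then the John curve of $x_{Q_0}$ meets a cube of $\partial\A$. On this curve $d\ge\min\{r_{Q_0},r_{Q_0}^s/C_J\}\ge c$. Thus $T\ge c$, while $\HC^\beta(A)\le D^\beta$.

(2) Cover $\partial\Omega$ by finitely many graph neighborhoods. We obtain unit vectors $e_1,\dots,e_N$ and constants $a,c>0$ such that each $x\in\Omega$ with $d(x)<a$ has an index $j$ for which
\[
x+te_j\in\Omega,\qquad d(x+te_j)\ge ct^{1/\theta}\qquad(0\le t\le a).
\]
Choose a domain $\Omega'\Subset\Omega$ that contains $x_{Q_0}$ and all points of $\Omega$ with $d\ge\min\{a,ca^{1/\theta}\}$. If a cube of $\partial\A$ meets $\Omega'$, then $T\ge c$ and we are done.

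Otherwise, \eqref{cross} shows that $A\cap\Omega'=\emptyset$. The segment attached to any $x\in A$ ends in $\Omega'$, so it meets some $Q\in\partial\A$, at a parameter $t\le Cr_Q^\theta$. Therefore
\[
A\subset\bigcup_{Q\in\partial\A}\ \bigcup_{j=1}^N\big(Q-[0,Cr_Q^\theta]e_j\big).
\]
Each set in this union can be covered by $Cr_Q^{\theta-1}$ balls of radius $2r_Q$. Its content is thus at most $Cr_Q^{\beta+\theta-1}=Cr_Q^\alpha$.

All constants in both parts can be chosen independently of $\delta$, because $\alpha,\beta\in[n-1,n]$.
\end{proof}

\subsection{Power cusps}\label{cusp}
We now prove the sharpness assertions in Corollary \ref{special} and Theorem \ref{sep}. Let $0<\theta\le1$ and $s=1/\theta$, and consider the $\theta$-H\"older domain
\[
\Omega_\theta=\{(x',x_n):|x'|^\theta<x_n<1\}.
\]
Suppose it supports the $(\beta,\delta)$-Boxing inequality. For small $h$, the function $f=\min\{1,(3-x_n/h)_+\}$ equals $1$ on the $ch^s$-neighborhood of $\{0\}\times[h/2,h]$, which lies in $\Omega_\theta$. Also $\int|\nabla f|\,d^{1-\delta}\le Ch^{s\alpha}$. Lemmas \ref{tube} and \ref{test} give $h^{1+s(\beta-1)}\le Ch^{s\alpha}$. Letting $h\to0$, we obtain $\beta\ge n-\delta+1-\theta$.

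For Theorem \ref{sep}, take $\theta=n+1-\delta-\beta$. By Corollary \ref{special}(2), $\Omega_\theta$ supports the $(\beta,\delta)$-Boxing inequality. It is not $s'$-distance John for any $s'<s$. Indeed, for small $h$, a curve from $(0,h/2)$ to a fixed center must cross $\{x_n=h\}$, where $d\le h^s$.

It remains to check the separation property, with $x_0=(0,1/2)$. If $x_n\ge1/2$, use a John curve of the Lipschitz domain $\Omega_\theta\cap\{x_n>1/4\}$. If $x_n<1/2$, move horizontally to the axis and then along the axis to $x_0$. On the horizontal part, the distance traveled is at most $Cd$. At a point $y$ of the vertical part, $d(y)\ge cy_n^s$. For large $C_0$, the ball $B(y,C_0d(y))$ therefore contains the whole cross-section at height $y_n$, which gives the required separation.

\subsection{Domains perforated along snowflakes}
\begin{proof}[Proof of Proposition \ref{example}]
\emph{Construction.} Let $\Gamma\subset\R^2$ be an Ahlfors $(2-\delta)$-regular quasicircle whose interior $\Delta$ contains $0$. One may take the von Koch-type snowflake over a square with contraction ratio $4^{-1/(2-\delta)}$; see \cite{Rohde}. Put
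\[
G=\Delta\times(-1,1)^{n-2},\qquad\Sigma=\partial G.
\]
The set $\Sigma$ is the union of an Ahlfors $\alpha$-regular set and subsets of finitely many hyperplanes. Hence $\HC^\alpha(\Sigma)>0$, and each $\Sigma\cap B(x,\rho)$ can be covered by $C(\rho/r)^\alpha$ balls of radius $r<\rho$.

Fix $a\in(0,1)$ with $a\overline G\subset G$, and put $R=G\setminus a\overline G$. A bounded plane domain bounded by finitely many disjoint quasicircles is uniform \cite{GO}, and hence John. The connected set $R$ is the union of the domains
\[
(\Delta\setminus a\overline\Delta)\times(-1,1)^{n-2}\quad\text{and}\quad\Delta\times\{y\in(-1,1)^{n-2}:\pm y_i>a\},\quad1\le i\le n-2.
\]
Products and connected finite unions of John domains are John, so $R$ is a John domain. Let $z$ be its center.

For $j\ge0$, write $R_j=a^jR$, $\Sigma_j=a^j\Sigma$ and $z_j=a^jz$. For $j\ge1$, choose a finite $a^{j^2}$-dense subset $F_j$ of $\Sigma_j$, and define
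\[
\Omega=G\setminus\Big(\{0\}\cup\bigcup_{j\ge1}F_j\Big).
\]
The deleted set is closed and countable, so $\Omega$ is a domain.

\emph{Failure of the John conditions.} Fix any center. For large $j$, a curve from $z_j$ to that center meets $\Sigma_j$ at some point $y$. There $|y-z_j|\ge ca^j$ and $d(y)\le a^{j^2}$. So $\Omega$ is not $s$-distance John for any $s$.

\emph{The Boxing inequality.} Each $x\in\overline{R_j}$ is joined to $z_j$ by a curve whose points $y$ satisfy
\[
|y-x|\le C\dist(y,\R^n\setminus R_j),
\]
with $C$ independent of $j$. For $x\in\partial R_j$, this follows from the length form of the John condition and the Arzel\`a--Ascoli theorem. If $x\in\Omega$, the curve lies in $\Omega$ and satisfies $|y-x|\le Cd(y)$.

Let $E=\bigcup_{Q\in\partial\A}B(x_Q,C'r_Q)$, where $C'$ is a sufficiently large constant. Then $\HC^\alpha(E)\le CT$, and the curve of a point $x\notin E$ meets no cube of $\partial\A$. By \eqref{cross},
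\begin{equation}\label{const}
\chi_A(x)=\chi_A(z_j)\qquad\text{for all }x\in(\overline{R_j}\cap\Omega)\setminus E.
\end{equation}

If no $z_j$ lies in $A$, then $A\subset E$ and we are done. Otherwise, let $j$ be the least index with $z_j\in A$. By \eqref{const}, $A\subset E\cup a^j\overline G$, so it suffices to show $a^{j\alpha}\le CT$.

If $j=0$, a fixed curve from $z_0$ to $x_{Q_0}$ meets a cube of $\partial\A$, and so $T\ge c$. If $j\ge1$, each point of $\Sigma_j\setminus F_j$ lies in $\overline{R_{j-1}}\cap\overline{R_j}\cap\Omega$. Since $z_{j-1}\notin A$ and $z_j\in A$, \eqref{const} forces $\Sigma_j\setminus F_j\subset E$. As $F_j$ is finite,
\[
a^{j\alpha}\HC^\alpha(\Sigma)=\HC^\alpha(\Sigma_j\setminus F_j)\le CT.
\]
Thus \eqref{cut} holds with $\beta=\alpha$.

\emph{Dimension.} We have $\partial\Omega\subset\{0\}\cup\bigcup_{j\ge0}\Sigma_j$, and $|y|$ is comparable to $a^j$ on $\Sigma_j$. Fix a ball of radius $\rho$, and let $r<\rho$. The ball meets boundedly many $\Sigma_j$ with $a^j\ge\rho$, and each such intersection can be covered by $C(\rho/r)^\alpha$ balls of radius $r$. The sets $\Sigma_j$ with $r<a^j<\rho$ need $C\sum(a^j/r)^\alpha\le C(\rho/r)^\alpha$ balls in total. The remaining sets lie in $B(0,Cr)$.

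Hence $\dim_A\partial\Omega\le n-\delta$. Since $\Omega$ is not a John domain, Theorem \ref{john} rules out strict inequality.
\end{proof}

\end{document}
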